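\documentclass[12pt,leqno,oneside,letterpaper]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definition}[para]{Definition}
\newtheorem{remark}[para]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{proposition}[para]{Proposition}
\numberwithin{equation}{para}

\newcommand\HH{{\mathbb H}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\CC{{\mathbb C}}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\Hom{Hom}

\begin{document}

\title{A Generic Margulis Number by Counting Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shalen showed that $0.29$ is a Margulis number for every orientable hyperbolic $3$-manifold outside a finite set of closed ones. We give a short proof, with the constant raised to $0.3$, in which a count of the edges of a forest takes the place of the $\log 3$ theorem.
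\end{abstract}

\maketitle

\section{Introduction}

By a \emph{Kleinian group} we mean a discrete, torsion-free subgroup of $\PSL_2(\CC)$, the group of orientation-preserving isometries of $\HH^3$. The complete, connected, orientable hyperbolic $3$-manifolds are the quotients of $\HH^3$ by Kleinian groups. We write $d$ for distance in $\HH^3$, and $d_P(x)$ for $d(P,xP)$.

\begin{definition}
Let $\Gamma$ be a Kleinian group. A number $\mu>0$ is a \emph{Margulis number} for $M=\HH^3/\Gamma$ if $\max(d_P(x),d_P(y))\ge\mu$ for all points $P\in\HH^3$ and all non-commuting $x,y\in\Gamma$.
\end{definition}

Our goal, reached in Section \ref{proof section}, is the following.

\begin{theorem}\label{main}
The orientable hyperbolic $3$-manifolds that do not admit $0.3$ as a Margulis number are all closed, and they fall into finitely many isometry classes.
\end{theorem}

A manifold that admits $0.3$ as a Margulis number also admits $0.29$, so this contains the main theorem of Shalen's paper \cite{generic}.

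For comparison, Meyerhoff \cite{meyerhoff} proved that $0.104$ is a Margulis number for all orientable hyperbolic $3$-manifolds. The best such constant is at most $0.7744\ldots$, the value for the Weeks manifold, and equality is conjectured in \cite{ghht}. Shalen \cite{small} bounded the volume of a manifold that fails to admit a given number less than $\log3$ as a Margulis number. Futer, Purcell and Schleimer \cite[Theorem 9.29]{fps} obtained the explicit volume bound $52.78$ for the number $0.29$. Our argument, like that of \cite{generic}, does not bound the number of exceptions.

Both \cite{generic} and \cite{fps} rely on the result of Culler and Shalen \cite[Proposition 8.5]{haken} that $0.292$ is a Margulis number when $H_1(M;\QQ)\ne0$. The method there is to find short words in $x$ and $y$ that generate a free group, using a theorem of Jaco and Shalen, and then to combine hyperbolic trigonometry with the $\log3$ theorem \cite{paradoxical,accs}. The latter is proved by means of Patterson--Sullivan measures, and in its general form depends on the tameness and density theorems. To pass from this result to a finiteness statement, \cite{generic} uses theorems of J{\o}rgensen--Klein, Weil, Meyerhoff, Peters and Mostow.

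We keep Shalen's plan of treating non-compact manifolds first and then taking a limit of pairs of isometries, and we keep Culler and Shalen's idea of passing to short words that generate a free group. The new step is Proposition \ref{count}, a version of the $\log3$ theorem with two base points. It is proved by integrating the statement that a finite forest has no more edges than vertices. The second base point lets the triangle inequality do the work of the trigonometric estimates. In the limit argument, a count of presentations reduces the problem directly to Mostow rigidity. Thus none of the results named in the previous paragraph is assumed, apart from Mostow's. The other tools are classical, chiefly Scott's core theorem, the loop theorem and Macbeath's presentation, and are stated in Section \ref{prelim}.

The averaging in Proposition \ref{count} is an instance of the mass transport principle (see \cite{blps}), and the idea of playing the tree structure of a free group against the area measure at infinity is that of \cite{paradoxical}. Related inequalities of Hou \cite{hou} and Balacheff--Merlin \cite{bm} have the critical exponent as a factor in front of the distances. This can cost a factor of $2$, which is too much for our purpose. We have not found the present proof of Proposition \ref{count} in the literature. The remaining steps adapt known arguments, which are credited as they occur.

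\section{Preliminaries}\label{prelim}

We begin with a standard fact about commuting elements.

\begin{proposition}\label{commute}
Let $g,x,y$ be elements of a Kleinian group $\Gamma$, with $g\ne1$. If $xgx^{-1}$ and $ygy^{-1}$ both commute with $g$, then $x$ commutes with $y$.
\end{proposition}

\begin{proof}
Recall that $\Gamma$ has no elliptic elements. Let $F$ be the fixed set of $g$ on the sphere at infinity, and let $A\le\Gamma$ be the setwise stabilizer of $F$. If $g$ is loxodromic, take $F=\{0,\infty\}$. The maps $z\mapsto c/z$ have order $2$, so $A$ consists of maps $z\mapsto cz$. If $g$ is parabolic, take $g(z)=z+1$. An element $h(z)=az+b$ of $A$ satisfies $h^ngh^{-n}(z)=z+a^n$ for all $n\in\ZZ$. Hence $|a|=1$ by discreteness, and $a=1$ because $h$ is not elliptic.

In either case $A$ is abelian, and each of its non-trivial elements has fixed set $F$. Since $xgx^{-1}$ commutes with $g$, it lies in $A$, so its fixed set $xF$ equals $F$. Thus $x\in A$, and likewise $y\in A$.
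\end{proof}

The next two results give the displacement estimate. Let $B_R(P)$ denote the open ball of radius $R$ about $P$, and $V(R)$ its volume.

\begin{proposition}\label{overlap}
If $d(P,Q)=t$, then
$$\lim_{R\to\infty}\frac{\vol(B_R(P)\cap B_R(Q))}{V(R)}=\frac2{1+e^t}.$$
\end{proposition}

\begin{proof}
We may assume $t>0$. Let $W$ be the half-space of points at least as close to $Q$ as to $P$. Reflection in $\partial W$ exchanges the two balls, and the part of their intersection lying in $W$ is $B_R(P)\cap W$. So the intersection has volume $2\vol(B_R(P)\cap W)$.

Consider a point at distance $s$ from $P$, in a direction making an angle $\theta$ with the ray $PQ$. By the law of cosines it lies in $W$ exactly when
$$\cosh t\cosh s-\sinh t\sinh s\cos\theta\le\cosh s,$$
that is, when $\cos\theta\ge\tanh(t/2)\coth s$. For $s\ge t/2$, the proportion of the sphere of radius $s$ about $P$ that lies in $W$ is therefore $\frac12(1-\tanh(t/2)\coth s)$. This tends to $1/(1+e^t)$ as $s\to\infty$. Since $V(R)\to\infty$, the proportion of $B_R(P)$ that lies in $W$ has the same limit.
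\end{proof}

\begin{proposition}\label{count}
Let $H$ be a Kleinian group freely generated by $g_1,\dots,g_k$, and set $g_0=1$. Then for all $P,Q\in\HH^3$,
$$\sum_{i=0}^k\frac1{1+e^{d(P,g_iQ)}}\le1.$$
\end{proposition}

\begin{proof}
Form a graph with vertex set $H\times\{0,1\}$ by joining $(h,0)$ to $(hg_i,1)$ for all $h\in H$ and $0\le i\le k$. This graph is a tree, because contracting the pairwise disjoint edges with $i=0$ turns it into the Cayley graph of $H$. Place the vertex $(h,0)$ at $hP$ and the vertex $(h,1)$ at $hQ$.

Fix $R>0$. For a bounded open set $E\subset\HH^3$ and a point $Z\in\HH^3$, let $n_E(Z)$ be the number of $h\in H$ with $Z\in hE$. The vertices placed in $B_R(Z)$ span a finite forest, which has at most as many edges as vertices. This says that
$$\sum_{i=0}^k n_{B_R(P)\cap B_R(g_iQ)}(Z)\le n_{B_R(P)}(Z)+n_{B_R(Q)}(Z).$$
If $D$ is a measurable fundamental domain for $H$, then
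$$\int_Dn_E=\sum_{h\in H}\vol(h^{-1}D\cap E)=\vol E.$$
Integrating the inequality over $D$ therefore gives
$$\sum_{i=0}^k\vol(B_R(P)\cap B_R(g_iQ))\le2V(R).$$
Divide by $2V(R)$, let $R\to\infty$, and apply Proposition \ref{overlap}.
\end{proof}

When $Q=P$ the term with $i=0$ is $1/2$, and we recover the $\log(2k-1)$ theorem of \cite{accs}, with no hypothesis of tameness or on parabolics. Its case $k=2$ is the $\log3$ theorem.

Our free groups come from the following variant of \cite[Theorem VI.4.1]{js}, which we prove directly. The last paragraph of the proof is a known dimension count establishing a case of a theorem of Magnus \cite{magnus}.

\begin{proposition}\label{free}
Let $\Gamma$ be a Kleinian group with $M=\HH^3/\Gamma$ non-compact. Then any non-commuting elements $u,v$ of the commutator subgroup $[\Gamma,\Gamma]$ freely generate a free group of rank $2$.
\end{proposition}

\begin{proof}
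We first show that $[\Gamma,\Gamma]$ contains no copy of $\ZZ^2$. Any $\ZZ^2$ in $\Gamma$ is parabolic, and has finite index in the fundamental group of a cusp neighborhood $T\times[0,\infty)\subset M$, where $T$ is a torus. Its generators give classes $\alpha,\beta\in H_1(T)$ with $\alpha\cdot\beta\ne0$. Deleting $T\times(0,\infty)$ leaves a deformation retract $M_0$ of $M$ with boundary $T$. If both generators lay in $[\Gamma,\Gamma]$, then $\alpha$ would be the boundary of a class $\sigma\in H_2(M_0,T)$, and $\beta$ would vanish in $H_1(M_0)$. This would give $\alpha\cdot\beta=\pm\,\sigma\cdot\beta=0$.

Now set $H=\langle u,v\rangle$. The manifold $M'=\HH^3/H$ is non-compact because it covers $M$, and irreducible because it is covered by $\HH^3$. Scott's theorem \cite{scott} says that a $3$-manifold with finitely generated fundamental group has a \emph{core}, a compact connected $3$-dimensional submanifold whose inclusion induces an isomorphism on $\pi_1$. Choose a core $N$ of $M'$ with as few boundary components as possible. Then $N$ is irreducible: if a sphere in its interior bounded a ball $B\subset M'$ not contained in $N$, then $N\cup B$ would be a core with fewer boundary components.

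Since $M'$ is non-compact, $\partial N\ne\emptyset$. A sphere in $\partial N$ would make $N$ a ball. A torus in $\partial N$ could not be $\pi_1$-injective, by the first paragraph. By the loop theorem \cite[Chapter 4]{hempel} it would have a compressing disk, and by irreducibility $N$ would be a solid torus. As $H$ is non-abelian, neither case occurs. Hence $\chi(N)=\frac12\chi(\partial N)\le-1$. Collapsing $N$ to a $2$-complex, we obtain a presentation of $H$ with $m$ generators and $n$ relators, where $m-n=1-\chi(N)\ge2$.

The algebraic set $\Hom(H,\SL_2(\CC))$ is thus a non-empty fiber of a morphism $\SL_2(\CC)^m\to\SL_2(\CC)^n$, and so has dimension at least $3(m-n)\ge6$. The morphism $\rho\mapsto(\rho(u),\rho(v))$ maps it injectively into the irreducible $6$-dimensional variety $\SL_2(\CC)^2$, so the image is Zariski dense. Any relation between $u$ and $v$ therefore holds for every pair of elements of $\SL_2(\CC)$. But $\SL_2(\CC)$ contains a free group of rank $2$, so there is no non-trivial relation.
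\end{proof}

We can now dispose of the non-compact manifolds.

\begin{proposition}\label{open}
Let $\Gamma$ be a Kleinian group with $\HH^3/\Gamma$ non-compact. If $x,y\in\Gamma$ do not commute, then $\max(d_P(x),d_P(y))>0.3$ for every $P\in\HH^3$.
\end{proposition}

\begin{proof}
Set
$$u=yxy^{-1}x^{-1},\qquad v=y^{-1}xyx^{-1}=y^{-1}u^{-1}y.$$
Then $u\ne1$. Suppose that $u$ commutes with $v$. Proposition \ref{commute}, applied to $g=u$ and the pair $y^{-1},u$, shows that $y$ commutes with $u$. Hence $y$ commutes with $u^{-1}y=xyx^{-1}$. The same proposition, applied to $g=y$ and the pair $x,y$, now shows that $x$ and $y$ commute, contrary to hypothesis. So $u$ and $v$ do not commute, and by Proposition \ref{free} they freely generate a free group.

Assume that $\max(d_P(x),d_P(y))\le0.3$, and take $Q=xP$. Then $d(P,Q)\le0.3$. By the triangle inequality, the points $uQ=yxy^{-1}P$ and $vQ=y^{-1}xyP$ are at distance at most $0.9$ from $P$. Since $e^{0.3}<1.35$ and $1.35^3<2.47$, Proposition \ref{count} yields the contradiction
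\[
1\ge\frac1{1+e^{0.3}}+\frac2{1+e^{0.9}}>\frac1{2.35}+\frac2{3.47}>0.425+0.576>1.\qedhere
\]
\end{proof}

\begin{remark}
Non-compactness of $M=\HH^3/\Gamma$ was used only to see that $\HH^3/\langle u,v\rangle$ is non-compact. This also holds when $H_1(M;\QQ)\ne0$, since $[\Gamma,\Gamma]$ then has infinite index. So the constant $0.292$ in \cite[Proposition 8.5]{haken} may be replaced by $0.3$.
\end{remark}

From now on $P$ denotes the point of $\HH^3$ fixed by ${\rm SU}(2)$, and $\|\cdot\|$ denotes the operator norm. If $X\in\SL_2(\CC)$ represents $x$, then $\|X\|=\|X^{-1}\|=e^{d_P(x)/2}$. Let $U$ be the image in $\PSL_2(\CC)$ of the set of $G\in\SL_2(\CC)$ with $\|G-I\|<1/10$; it is an open neighborhood of $1$. The next proof is Zassenhaus's commutator argument.

\begin{proposition}\label{gap}
If a Kleinian group $\Gamma$ contains non-commuting elements $x,y$ with $\max(d_P(x),d_P(y))\le0.3$, then $\Gamma\cap U=\{1\}$.
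\end{proposition}

\begin{proof}
Suppose not. By discreteness, among the matrices other than $I$ that represent elements of $\Gamma$ there is one, $G$, for which $\delta=\|G-I\|$ is least. We have $0<\delta<1/10$, so $G$ represents an element $g\ne1$. Let $X$ represent $x$ and set $K=XGX^{-1}$. Then $\|K-I\|\le e^{0.3}\delta<2\delta$. Since $GK-KG=(G-I)(K-I)-(K-I)(G-I)$, we get
$$\|GKG^{-1}K^{-1}-I\|\le\|GK-KG\|\,\|G\|\,\|K\|\le4\delta^2(1+\delta)(1+2\delta)<\delta.$$
By minimality $GKG^{-1}K^{-1}=I$, so $xgx^{-1}$ commutes with $g$. The same is true of $ygy^{-1}$, and Proposition \ref{commute} gives a contradiction.
\end{proof}

Finally, we record the two classical theorems that will finish the proof. The first is Macbeath's presentation \cite{macbeath} (see \cite[Theorem I.8.10]{bh}), applied to an open ball in $\HH^3$. The second is Mostow rigidity \cite[Chapter C]{bp}.

\begin{theorem}\label{classical}\leavevmode
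\begin{enumerate}
\item If the translates of $B_r(P)$ under a Kleinian group $\Gamma$ cover $\HH^3$, then $\Gamma$ has a presentation whose generating set is $S=\{g\in\Gamma:d_P(g)<2r\}$ and whose relations are the equalities $ss'=s''$ that hold among elements of $S$.
\item Closed hyperbolic $3$-manifolds with isomorphic fundamental groups are isometric.
\end{enumerate}
\end{theorem}

\section{Proof of the main theorem}\label{proof section}

Every manifold that fails to admit $0.3$ as a Margulis number is closed, by Proposition \ref{open}. Assume, for a contradiction, that there are infinitely many such manifolds $M_j=\HH^3/\Gamma_j$, no two of them isometric. Conjugating $\Gamma_j$ if necessary, we find non-commuting elements $x_j,y_j\in\Gamma_j$ that move our base point $P$ a distance less than $0.3$. Proposition \ref{gap} gives $\Gamma_j\cap U=\{1\}$ for all $j$.

The isometries that move $P$ at most a given distance form a compact set. So, along a subsequence, $x_j$ and $y_j$ converge to isometries $x_\infty$ and $y_\infty$ that move $P$ a distance at most $0.3$. Set $\Gamma_\infty=\langle x_\infty,y_\infty\rangle$. For a word $w$ in two letters, write $w_j=w(x_j,y_j)$ and $w_\infty=w(x_\infty,y_\infty)$, so that $w_j\to w_\infty$. Since $U$ is open, we have:
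\begin{equation}\tag{$*$}
\text{if $w_\infty\in U$, then $w_j=1$ for all large $j$, and hence $w_\infty=1$.}
\end{equation}
In particular $\Gamma_\infty$ is discrete. If $w_\infty^n=1$ with $n>0$, then $(*)$ applied to $w^n$ gives $w_j^n=1$ for large $j$. Hence $w_j=1$ for large $j$, and $w_\infty=1$. So $\Gamma_\infty$ is a Kleinian group. Applying $(*)$ to the commutator of the two letters shows that $x_\infty$ and $y_\infty$ do not commute. By Proposition \ref{open}, the manifold $\HH^3/\Gamma_\infty$ is closed. Fix a number $r$ greater than its diameter.

Next we bound the size of $M_j$. The balls $B_r(w_\infty P)$ cover $\HH^3$. By compactness, finitely many words $w$ suffice to cover the sphere $\Sigma=\partial B_r(P)$, and for large $j$ the balls $B_r(w_jP)$ given by the same words still cover $\Sigma$. Let $p_j$ be the image of $P$ in $M_j$. For large $j$, the image of $\Sigma$ in $M_j$ thus consists of points at distance less than $r$ from $p_j$. A point at distance exactly $r$ from $p_j$ would lift to $\Sigma$, so there is no such point. As $M_j$ is connected, all of its points are at distance less than $r$ from $p_j$. In other words, the $\Gamma_j$-translates of $B_r(P)$ cover $\HH^3$.

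It remains to count presentations, as in the proof of Wang's finiteness theorem \cite{wang}. Choose an open neighborhood $U_0$ of $1$ with $U_0^{-1}U_0\subset U$. Cover the compact set $\{g\in\PSL_2(\CC):d_P(g)\le2r\}$ by finitely many left translates of $U_0$, say by $n$ of them. Each translate contains at most one element of $\Gamma_j$, because $\Gamma_j\cap U=\{1\}$. By Theorem \ref{classical}(1), for large $j$ the group $\Gamma_j$ has a presentation with at most $n$ generators, in which every relation has the form $ss'=s''$. There are only finitely many such presentations, so two of the groups $\Gamma_j$ are isomorphic. By Theorem \ref{classical}(2) the corresponding manifolds are isometric. This contradiction proves Theorem \ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{accs} J. W. Anderson, R. D. Canary, M. Culler and P. B. Shalen, \emph{Free Kleinian groups and volumes of hyperbolic $3$-manifolds}, J. Differential Geom. 43 (1996), 738--782.

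\bibitem{bm} F. Balacheff and L. Merlin, \emph{A curvature-free $\log(2k-1)$ theorem}, arXiv:1909.06124.

\bibitem{bp} R. Benedetti and C. Petronio, \emph{Lectures on Hyperbolic Geometry}, Springer, 1992.

\bibitem{blps} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, \emph{Group-invariant percolation on graphs}, Geom. Funct. Anal. 9 (1999), 29--66.

\bibitem{bh} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{paradoxical} M. Culler and P. B. Shalen, \emph{Paradoxical decompositions, $2$-generator Kleinian groups, and volumes of hyperbolic $3$-manifolds}, J. Amer. Math. Soc. 5 (1992), 231--288.

\bibitem{haken} M. Culler and P. B. Shalen, \emph{Margulis numbers for Haken manifolds}, Israel J. Math. 190 (2012), 445--475.

\bibitem{fps} D. Futer, J. S. Purcell and S. Schleimer, \emph{Effective bilipschitz bounds on drilling and filling}, Geom. Topol. 26 (2022), 1077--1188.

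\bibitem{ghht} M. Goerner, R. C. Haraway III, N. R. Hoffman and M. Trnkova, \emph{Verified length spectrum and Margulis number for hyperbolic $3$-manifolds}, arXiv:2609.26663.

\bibitem{hempel} J. Hempel, \emph{$3$-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{hou} Y. Hou, \emph{Critical exponent and displacement of negatively curved free groups}, J. Differential Geom. 57 (2001), 173--193.

\bibitem{js} W. H. Jaco and P. B. Shalen, \emph{Seifert fibered spaces in $3$-manifolds}, Mem. Amer. Math. Soc. 21 (1979), no. 220.

\bibitem{macbeath} A. M. Macbeath, \emph{Groups of homeomorphisms of a simply connected space}, Ann. of Math. (2) 79 (1964), 473--488.

\bibitem{magnus} W. Magnus, \emph{\"Uber freie Faktorgruppen und freie Untergruppen gegebener Gruppen}, Monatsh. Math. Phys. 47 (1939), 307--313.

\bibitem{meyerhoff} R. Meyerhoff, \emph{A lower bound for the volume of hyperbolic $3$-manifolds}, Canad. J. Math. 39 (1987), 1038--1056.

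\bibitem{scott} G. P. Scott, \emph{Compact submanifolds of $3$-manifolds}, J. London Math. Soc. (2) 7 (1973), 246--250.

\bibitem{generic} P. B. Shalen, \emph{A generic Margulis number for hyperbolic $3$-manifolds}, in Topology and Geometry in Dimension Three, Contemp. Math. 560 (2011), 103--109; arXiv:1008.4081.

\bibitem{small} P. B. Shalen, \emph{Small optimal Margulis numbers force upper volume bounds}, Trans. Amer. Math. Soc. 365 (2013), 973--999.

\bibitem{wang} H.-C. Wang, \emph{Topics on totally discontinuous groups}, in Symmetric Spaces, Dekker, 1972, 459--487.

\end{thebibliography}

\end{document}
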